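\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Hypothesis}{Hypothesis}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\mathrm e}\newcommand{\ri}{\mathrm i}\newcommand{\p}{\partial}
\newcommand{\X}{\mathcal X}\newcommand{\Y}{\mathcal Y}\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cD}{\mathcal D}\newcommand{\cS}{\mathcal S}
\newcommand{\rss}{{\mathrm{ss}}}\newcommand{\rsu}{{\mathrm{su}}}\newcommand{\rp}{{\mathrm p}}
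\newcommand{\Tff}{T_{\mathrm{ff}}}\newcommand{\Tpr}{T_{\mathrm{pr}}}
\newcommand{\Lff}{\mathcal L_{\mathrm{ff}}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
{\Large\bf Pushed trigger fronts: the threshold for snaking, and stability}\\[0.15in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A pushed pattern-forming front can lock to a moving heterogeneity, or trigger. Goh and Scheel showed that the locked fronts lie on a logarithmic spiral in the speed--frequency plane if the exponential rate $r$ of the trigger exceeds $2r_\rss-r_\rsu$, where $r_\rss>r_\rsu$ are the strong and weak decay rates of the invaded state. We construct locked fronts for every $r>0$ and every configuration of leading spatial eigenvalues, and show that the true threshold is $r_\rss-r_\rsu$. Above it the spiral expansion holds, and below it a different, non-oscillatory term dominates. We then prove that the critical eigenvalue of a front at distance $L$ from the trigger is $-c'(L)(1+o(1))$, where $c(L)$ is its speed. For the cubic-quintic Ginzburg--Landau equation with generic, nearly real coefficients, we verify all hypotheses and prove nonlinear stability whenever $c'(L)>0$. Above the threshold, infinitely many stable fronts coexist at the free invasion speed.
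\end{abstract}

{\small\noindent{\bf Running head:} Snaking and stability of pushed trigger fronts}

\section{Introduction}

An instability that spreads through an extended medium often leaves a periodic pattern behind. The process can be steered by a moving heterogeneity, called a \emph{trigger} or quench, ahead of which the medium is stable. If the speed $c$ of the trigger is close to that of the \emph{free front} in the homogeneous unstable medium, the two may travel together at a large distance $L$. The resulting \emph{trigger front} has a frequency $\omega$, which together with $c$ fixes the wavenumber in its wake. We refer to \cite{vS,AHS} for free fronts and to \cite{GS23} for triggers.

\paragraph{Trigger Fronts: Pulled vs.\ Pushed}
When the free front is pulled, trigger fronts in the Ginzburg--Landau equation were constructed in \cite{GS14} and shown to be spectrally stable in \cite{GdR}. For recent work on slow ramps see \cite{GKPR}.

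A pushed front decays at a strong rate $r_\rss$, although the invaded state also supports a weaker rate $r_\rsu$. Let $(c_\rp,\omega_\rp)$ be its speed and frequency, and let $\Delta\nu=\nu_\rss-\nu_\rsu$ be the difference of the two corresponding spatial eigenvalues. Goh and Scheel \cite[Thm.~1]{GS16} found a branch of trigger fronts along which $(c-c_\rp,\omega-\omega_\rp)$ is, to leading order, a real-linear function of $\re^{\Delta\nu L}$. Besides transversality, they assume that the leading eigenvalues are two simple complex pairs, that an inclination condition holds, and that the trigger approaches its limit in the wake at a rate
\begin{equation}\label{e:old}
r>2r_\rss-r_\rsu .
\end{equation}
To our knowledge this is still the best result on pushed trigger fronts. Their stability was left open in \cite[\S5.3]{GS16}. Goh and de Rijk \cite[\S11.2]{GdR} studied it numerically and anticipated that the changes of stability along the spiral could be tracked rigorously. Avery, Carter and de Rijk \cite{ACdR} recently proved nonlinear stability of pushed pattern-forming fronts without a trigger, in the FitzHugh--Nagumo system.

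\paragraph{Our Contributions}
Put $\Delta=r_\rss-r_\rsu$.
\begin{itemize}
\item Theorem \ref{t:1} gives the branch without \eqref{e:old}, without the inclination condition, and for arbitrary leading eigenvalues. It determines the expansion in each of the cases $r>\Delta$, $r=\Delta$ and $r<\Delta$. The expansion of \cite{GS16} holds for all $r>\Delta$, and this threshold cannot be lowered.
\item Theorem \ref{t:2} shows that the only small eigenvalue, apart from the one forced by symmetry, is $-c'(L)(1+o(1))$. The error is multiplicative, so this eigenvalue changes sign exactly at the folds.
\item Theorem \ref{t:3} treats the cubic-quintic Ginzburg--Landau equation with no spectral assumptions. It proves nonlinear stability and counts the stable fronts on the branch at a given speed.
\end{itemize}
We take the equation to be $C^\infty$, whereas \cite{GS16} works with $C^k$. Otherwise Theorem \ref{t:1} covers their setting; see Remark \ref{r:GS}.

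Several of our tools are borrowed. In place of the Lin-type construction of \cite{GS16} we use a far-field/core decomposition, as reviewed in \cite{GS23}. Gluing across an unstable plateau in exponential weights goes back to \cite{SS00}. Relations between small eigenvalues and derivatives of bifurcation equations are familiar from multi-pulses \cite{San}. The nonlinear argument couples a weighted and an unweighted norm as in \cite{PW}, and uses amplitude and phase variables as in \cite{BNSZ}.

\paragraph{Outline}
Section \ref{s:ex} introduces the examples. Section \ref{s:ab} contains the hypotheses and the three theorems. The first two are proved in Section \ref{s:pf}, and the third in Section \ref{s:dis}.

\section{Examples and sketch of main results}\label{s:ex}

\subsection{Complex Ginzburg--Landau equation}
Our main example, taken from \cite{GS16}, is
\begin{equation}\label{e:cgl}
u_t=d\,u_{xx}+\chi(x-ct)u+g(|u|^2)u,\qquad \chi(y)=-\tanh(ry/2),
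\end{equation}
with $d=1+\ri\alpha$ and $g(R)=(\rho+\ri\gamma)R-(1+\ri\beta)R^2$. We assume $\rho>2/\sqrt3$, so that
\[
s:=\frac{\rho+\sqrt{\rho^2+4}}{2\sqrt3}>1 .
\]
For real coefficients the free front has $c_\rp=s+1/s$, $r_\rss=s$ and $r_\rsu=1/s$. Solutions $\re^{\ri\omega t}U(x-ct)$ satisfy
\begin{equation}\label{e:tw}
dU''+cU'+(\chi-\ri\omega)U+g(|U|^2)U=0,
\end{equation}
which we regard as a first-order system for $(U,U')$ in $X=Y=\C^2\cong\R^4$. For later use set $J=\ri$ and $B(U_0,U_1)=(0,U_0/d)$.

The following picture, which is not used in the proofs, explains the results. The tail of the front reaches the trigger with size $\re^{-r_\rss L}$. It is reflected into the weak mode and returns to the interface with size $\re^{-\Delta L}$. The trigger also acts on the interface directly, with strength $\re^{-rL}$. The larger of the two effects determines the speed $c_*(L)$. If the distance obeys $\dot L\approx c-c_*(L)$, then a locked front is stable when $c_*'(L)>0$.

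\subsection{Parabolic systems}\label{ss:par}
Consider
\[
u_t=\tilde D\p_x^{2p}u+\mathcal G(\chi(x-ct),u,\dots,\p_x^{2p-1}u),\qquad u\in\R^N,
\]
where $\mathcal G$ is smooth, $\mathcal G(\chi,0)=0$, and the eigenvalues of $(-1)^{p+1}\tilde D$ have positive real part. Solutions $u(x-ct,\tau)$ that are $2\pi$-periodic in $\tau=\omega t$, $\omega\ne0$, satisfy
\[
U_j'=U_{j+1}\quad(0\le j<2p-1),\qquad U_{2p-1}'=\tilde D^{-1}\big(\omega\p_\tau U_0-cU_1-\mathcal G(\chi,U)\big).
\]
Here $X=\prod_jH^{2-(j+1)/2p}(S^1)$, $Y=\prod_jH^{2-j/2p}(S^1)$, $J=\p_\tau$ and $BU=(0,\dots,0,\tilde D^{-1}U_0)$. In these norms the principal part acts on the Fourier mode $l\neq0$ as $|l|^{1/2p}$ times one of two fixed hyperbolic matrices. This gives the resolvent bound required below.

\section{Abstract formulation}\label{s:ab}

Let $Y\subset X$ be real Hilbert spaces with dense, compact embedding, and write $|\cdot|$ for the norm of $X$. We place the trigger at $\xi=L$ and study, for small $\mu\in\R^n$,
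\begin{equation}\label{e:sys}
u'=F(\xi-L,u;\mu),\qquad F(y,u;\mu)=F_0(u;\mu)+h(y,u;\mu),\qquad F_0=A(\mu)u+f(u;\mu).
\end{equation}

\begin{Hypothesis}\label{h:1}
The maps $A(\mu)\in\cL(Y,X)$ and $f,h\in X$ are $C^\infty$ in $(y,u,\mu)\in\R\times X\times\R^n$. Each derivative is bounded for bounded $u$, uniformly in $y$ and $\mu$. The functions $f$, $f_u$, $h$ vanish at $u=0$. The operator $A=A(0)$ is closed with domain $Y$, and $\|(\ri l-A)^{-1}\|\le C/|l|$ for real $l$ of large modulus.
\end{Hypothesis}

\begin{Hypothesis}\label{h:2}
There are $r,\delta_0>0$ and a map $h_0$ such that, as $y\to-\infty$ and uniformly on bounded sets, $h$ and its derivatives are $\cO(\re^{\delta_0y})$, and $h(y,\cdot\,;0)=\re^{ry}h_0+\cO(\re^{(r+\delta_0)y})$ in $C^2$.
\end{Hypothesis}

Let $\varpi(\xi)=\re^{\eta_\pm\xi}$ for $\pm\xi\ge0$, and define
\[
\X_{\eta_-,\eta_+}=\{v:\varpi v\in L^2(\R,X)\},\qquad \Y_{\eta_-,\eta_+}=\{v:\varpi v\in H^1(\R,X)\cap L^2(\R,Y)\}.
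\]
A superscript $L$ means that $\varpi(\xi)$ is replaced by $\varpi(\min\{\xi,L\})$. In all cases $\sup\varpi|v|\le C\|v\|_\Y$, with $C$ independent of $L$. We use smooth cutoffs $\Theta_\pm$ that vanish for $\pm\xi\le\xi_0$ and equal $1$ for $\pm\xi\ge\xi_0+1$, where $\xi_0>0$ is fixed later.

\subsection{Spectral hypotheses}

\begin{Hypothesis}\label{h:3}
The equation $u'=F_0(u;\mu)$ has nonconstant periodic solutions $P(k(\mu)\xi;\mu)$, where $P:S^1\times\R^n\to Y$ and $k$ are smooth and $k_\rp=k(0)\ne0$. Put $u_\rp(\xi)=P(k_\rp\xi;0)$ and $T_\rp=\p_\xi-A-f_u(u_\rp;0)$. On $2\pi/|k_\rp|$-periodic functions, $0$ is an algebraically simple eigenvalue of $T_\rp$, and there are no eigenvalues in $\ri\R\setminus\ri k_\rp\Z$.
\end{Hypothesis}

\begin{Hypothesis}\label{h:4}
There are $0<r_\rsu<r_\rss$ such that $A$ has no eigenvalue with real part in $(-r_\rss,-r_\rsu)$. There is a solution $q$ of $q'=F_0(q;0)$, the free front, with $\Theta_-(q-u_\rp)\in\Y_{-\delta_0,0}$ and $q\in\Y_{\kappa,\eta}$ for $\kappa>0$, $\eta<r_\rss$.
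\end{Hypothesis}

By Hypothesis \ref{h:1}, each vertical strip contains finitely many eigenvalues of $A$. Let $E^\rss$ and $E^\rsu$ be the real generalized eigenspaces for the lines $\Re\nu=-r_\rss$ and $\Re\nu=-r_\rsu$, and let $\Pi^\rsu$ be the spectral projection onto $E^\rsu$. We use $\re^{A\xi}$ and $\re^{-A^*\xi}$ only on finite-dimensional spectral subspaces.

\subsection{Intersection hypotheses}
Put $H(y)=h_u(y,0;0)$. The linearizations at the free front and at the state $u=0$ prepared by the trigger are
\[
\Tff=\p_\xi-A-f_u(q;0),\qquad \Tpr=\p_y-A-H(y).
\]

\begin{Hypothesis}\label{h:5}
There is $\kappa_0>0$ such that, for all $\kappa\in(0,\kappa_0]$ and $\eta\in(r_\rsu,r_\rss)$:
\begin{enumerate}
\item $\Tpr:\Y_{\eta,0}\to\X_{\eta,0}$ is invertible;
\item $\Tff:\Y_{\kappa,\eta}\to\X_{\kappa,\eta}$ is Fredholm of index $0$, with $n$-dimensional kernel;
\item if $\psi_1,\dots,\psi_n\in\X_{-\kappa,-\eta}$ span the annihilator of its range, the Melnikov matrix
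$\cM_{ji}=\int_\R\la\psi_j,\p_{\mu_i}F_0(q;0)\ra\,d\xi$ is invertible.
\end{enumerate}
\end{Hypothesis}

The spaces are nested in each index. Hence the kernel, the span of the $\psi_j$, and $\Tpr^{-1}$ do not depend on $\kappa$ and $\eta$.

\begin{Remark}\label{r:GS}
In \cite{GS16} an orbit $u_0(y;\mu)$ of an ODE $u_0'=f_0(u_0;\mu)$ drives the equation $u'=Au+f_1(u_0,u;\mu)u$. Inserting this orbit gives \eqref{e:sys}, with $r$ equal to their $r_{\mathrm u}$. Their hypotheses on tangent spaces and Melnikov integrals are the geometric form of Hypothesis \ref{h:5}. Indeed, given exponential dichotomies on both half-lines, variation of constants identifies the kernel with the intersection of the two subspaces, and the cokernel with the complement of their sum \cite{Pal,SS01}.

The $u_0$-direction splits off as follows. Along the trigger the linearization is block diagonal, and their one-dimensional intersection is spanned by $(u_0',0)$. This gives (i). Along the free front it is block triangular. The $u_0$-block has constant coefficients and therefore no kernel. It has no cokernel either, because $\p_\mu f_0(0;\mu)=0$ and their Melnikov map is invertible. This gives (ii) and (iii).
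\end{Remark}

The last hypothesis is needed only for stability. It says that the parameters are a speed and a frequency. The identities \eqref{e:str} hold in both examples of Section \ref{s:ex}.

\begin{Hypothesis}\label{h:6}
We have $n=2$ and $\mu=(c-c_\rp,\omega-\omega_\rp)$. The map $F$ is equivariant under a strongly continuous circle action $\re^{\theta J}$ on $X$. There is $B\in\cL(X)$, commuting with the action, such that $JB\in\cL(Y,X)$ and
\begin{equation}\label{e:str}
\p_cF=-BF,\qquad\p_\omega F=JBu .
\end{equation}
The kernel of $\Tff$ is spanned by $q'$ and $Jq$.
\end{Hypothesis}

\subsection{Statement of main results}

\begin{Definition}
A \emph{trigger front} is a solution of \eqref{e:sys} that tends to $0$ as $\xi\to\infty$ and approaches $P(k(\mu)\xi+\theta;\mu)$ exponentially, for some $\theta$, as $\xi\to-\infty$.
\end{Definition}

We show in Lemma \ref{l:tail} that, after decreasing $\delta_0$, there are $a\in E^\rss$ and $b_j\in\operatorname{Rg}(\Pi^\rsu)^*$ with
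\begin{equation}\label{e:tail}
q(\xi)=\re^{A\xi}a+\cO(\re^{-(r_\rss+\delta_0)\xi}),\qquad\psi_j(\xi)=\re^{-A^*\xi}b_j+\cO(\re^{(r_\rsu-\delta_0)\xi}),\qquad\xi\ge0 .
\end{equation}
Suppose $r\ge\Delta$ and $v\in E^\rss$. Then $H(y)\re^{Ay}v\in\X_{\eta,0}$ for all $\eta\in(r_\rsu,r_\rss)$, so we may put
\[
W_v=\Tpr^{-1}\big(H(y)\re^{Ay}v\big),\qquad V_v=\re^{Ay}v+W_v .
\]
Thus $\Tpr V_v=0$. For $r>\Delta$ we define the \emph{reflection map} $S:E^\rss\to E^\rsu$ by
\begin{equation}\label{e:S}
Sv=\lim_{y\to-\infty}\re^{-Ay}\Pi^\rsu V_v(y)=\Pi^\rsu W_v(0)-\int_{-\infty}^0\re^{-Ay}\Pi^\rsu HV_v\,dy .
\end{equation}
For $r=\Delta$ we define $\tilde S$ by the last expression, with $HV_v$ replaced by $HV_v-\re^{ry}h_0'(0)\re^{Ay}v$. Both integrands decay exponentially.

\begin{Theorem}\label{t:1}
Assume Hypotheses \ref{h:1}--\ref{h:5} and put $m=\min\{r,\Delta\}$. There are $L_*,\delta>0$ and a smooth family of trigger fronts $u_L$, $L>L_*$, with parameters $\mu_*(L)$ and with $\sup_{\xi\ge0}|u_L-q|=\cO(\re^{-\delta L})$. Up to a remainder $\cO(\re^{-(m+\delta)L})$,
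\[
(\cM\mu_*(L))_j=\begin{cases}
\la b_j,\re^{-AL}S\re^{AL}a\ra,&r>\Delta,\\[4pt]
\la b_j,\re^{-AL}\tilde S\re^{AL}a\ra-\re^{-rL}\displaystyle\int_{-\infty}^L\re^{r\xi}\la\psi_j,h_0(q)\ra\,d\xi,&r=\Delta,\\[10pt]
-\re^{-rL}\displaystyle\int_\R\re^{r\xi}\la\psi_j,h_0(q)\ra\,d\xi,&r<\Delta .
\end{cases}
\]
For $r\ne\Delta$, every $L$-derivative of the remainder is also $\cO(\re^{-(m+\delta)L})$. The family is locally unique in the sense of Proposition \ref{p:ex}.
\end{Theorem}

In the situation of \cite{GS16}, the first line reads $\Re(d_j\re^{\Delta\nu L})$ with $d_j\in\C$. This is their expansion; they denote the distance by $2L$.

Now fix $\kappa\in(0,\kappa_0]$ and let $T_L=\p_\xi-F_u(\xi-L,u_L;\mu_*(L))$. The \emph{spectrum} of $u_L$ is the set of $\lambda\in\C$ for which the complexified operator $T_L-\lambda B:\Y_{\kappa,0}\to\X_{\kappa,0}$ is not invertible. In the examples this is the eigenvalue, or Floquet exponent, problem of the PDE. No weight is imposed ahead of the trigger. Write $\mu_*=(c_*-c_\rp,\omega_*-\omega_\rp)$.

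\begin{Theorem}\label{t:2}
Assume Hypotheses \ref{h:1}--\ref{h:6}.
\begin{enumerate}
\item There are $\lambda_0,\delta>0$ such that, for large $L$, the spectrum of $u_L$ in $|\lambda|\le\lambda_0$ consists of two eigenvalues, counted with algebraic multiplicity. One is $0$. The other is real and satisfies
\[
\lambda_*(L)=-c_*'(L)\big(1+\cO(\re^{-\delta L})\big).
\]
\item Let $\mathcal K\subset\C$ be compact. Suppose that for each $\lambda\in\mathcal K$ there is $\eta>0$ for which $\Tff-\lambda B:\Y_{\kappa,\eta}\to\X_{\kappa,\eta}$ and $\Tpr-\lambda B:\Y_{\eta,0}\to\X_{\eta,0}$ are invertible. Then $u_L$ has no spectrum in $\mathcal K$ for large $L$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{t:3}
Fix $\rho>2/\sqrt3$ and $r>0$ with $r\ne s-1/s$. For all small $(\alpha,\beta,\gamma)$ outside the zero set of a nontrivial real-analytic function, equation \eqref{e:tw} satisfies Hypotheses \ref{h:1}--\ref{h:6}. For large $L$, the resulting solutions $\re^{\ri\omega_*t}U_L(x-c_*t)$ of \eqref{e:cgl} have the following properties.
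\begin{enumerate}
\item If $r<s-1/s$, then $c_*(L)-c_\rp\sim c_1\re^{-rL}$ with $c_1<0$, and $c_*'(L)>0$. There are no folds.
\item If $r>s-1/s$, then $\mu_*(L)=K(\re^{\Delta\nu L})+\cO(\re^{-(\Delta+\delta)L})$, where $K:\C\to\R^2$ is a real-linear isomorphism and $\sigma=\Im\Delta\nu\ne0$. The critical points of $c_*$ are nondegenerate, and their spacing tends to $\pi/|\sigma|$. Modulo gauge rotations, the number of fronts on the branch with $c_*(L)=c$ and $c_*'(L)>0$ is infinite for $c=c_\rp$. As $c\to c_\rp$ from either side it equals
\[
\frac{|\sigma|}{2\pi\Delta}\log\frac1{|c-c_\rp|}+\cO(1).
\]
\item If $c_*'(L)<0$, the linearization at $U_L$ has a positive eigenvalue in $L^2(\R)$.
\item If $c_*'(L)>0$, then $U_L$ is nonlinearly stable. More precisely, there are $C,\lambda_1>0$ and $y_0\in\R$, depending on $L$, such that the following holds. If $\varepsilon=\|u(\cdot,0)-U_L\|_{H^2}$ is small enough, the solution of \eqref{e:cgl} is global, and $\tilde u(y,t)=\re^{-\ri\omega_*t}u(y+c_*t,t)$ satisfies
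\[
\sup_y\,\min\{1,\re^{\kappa_0y}\}\,|\tilde u-\re^{\ri\theta_\infty}U_L|\le C\varepsilon\re^{-\lambda_1t}
\]
for some $|\theta_\infty|\le C\varepsilon$. Moreover, the unweighted quantity
\[
\sup_y\big||\tilde u|-|U_L|\big|+\sup_{y\le y_0}\big|\tilde u_y/\tilde u-U_L'/U_L\big|
\]
is at most $C\varepsilon$ and tends to $0$ as $t\to\infty$.
\end{enumerate}
\end{Theorem}

\section{Proof of Main Theorems}\label{s:pf}

\subsection{Variational set-up}
The first lemma collects classical facts on changes of weight; compare \cite{KM,Kuc}.

\begin{Lemma}\label{l:wt}
\begin{enumerate}
\item If $v\in\X_{\eta_-,\eta_+}$ and, in the weak sense, $v'-Av\in\X_{\eta_-,\eta_+}$, then $v\in\Y_{\eta_-,\eta_+}$.
\item Suppose the lines $\Re\nu=-\eta_1$ and $\Re\nu=-\eta_2$ contain no eigenvalue of $A$. If $v\in\Y_{\eta_1,\eta_1}$ and $v'-Av\in\X_{\eta_2,\eta_2}$, then $v-\re^{A\xi}v_0\in\Y_{\eta_2,\eta_2}$ for some $v_0$ in the spectral subspace of the eigenvalues between the lines.
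\item If $\kappa>0$ is small, $v\in\Y_{\kappa,\kappa}$ and $T_\rp v\in\X_{-\kappa,-\kappa}$, then $v-\theta u_\rp'\in\Y_{-\kappa,-\kappa}$ for some $\theta\in\R$.
\end{enumerate}
Parts (i) and (ii) also hold with $-A^*$ and its domain in place of $A$ and $Y$.
\end{Lemma}
\begin{proof}
For (i), multiply by the weight and take the Fourier transform. Then use Plancherel's theorem and the bound $|l||\hat v|+|A\hat v|\le C(|(\ri l-A)\hat v|+|\hat v|)$.

For (ii), the Laplace transform $\hat G$ of $G=v'-Av$ is analytic between the lines. Shift the contour in the inversion formula for $(\nu-A)^{-1}\hat G(\nu)$. The residues add up to $\re^{A\xi}v_0$.

For (iii), use the Bloch transform $\hat v(\nu,\xi)=\sum_{\zeta\in\xi+2\pi\Z/k_\rp}\re^{-\nu\zeta}v(\zeta)$ instead. It turns $T_\rp$ into $T_\rp+\nu$ on periodic functions. This family is Fredholm of index $0$, by Fourier series and compactness. By Hypothesis \ref{h:3} its inverse has one pole modulo $\ri k_\rp$ in $|\Re\nu|\le\kappa$. The pole is simple, and the residue has range spanned by $u_\rp'$. Shifting the contour gives the claim.
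\end{proof}

\begin{Lemma}\label{l:tail}
The expansions \eqref{e:tail} hold for small $\delta_0$, and $q'\in\ker\Tff$.
\end{Lemma}
\begin{proof}
The function $(\p_\xi-A)(\Theta_+q)=\Theta_+'q+\Theta_+f(q;0)$ is supported in $\xi>0$ and is $\cO(\re^{-2\eta\xi})$ for every $\eta<r_\rss$. Apply Lemma \ref{l:wt}(ii) with weights just below and just above $r_\rss$. Next, $\psi_j$ is a weak solution of $\psi'=-(A+f_u(q;0))^*\psi$, and hence a strong one by Lemma \ref{l:wt}(i). The function $(\p_\xi+A^*)(\Theta_+\psi_j)$ is bounded and supported in $\xi>0$, so the same argument applies to it. The last claim follows by differentiating the equation for $q$ and using Lemma \ref{l:wt}(i).
\end{proof}

We decrease $\delta_0$ so that $\delta_0<m$, and so that $\delta_0<|r-\Delta|$ if $r\neq\Delta$. A quantity is called $\cO^*(\re^{-\gamma L})$ if it is $\cO(\re^{-\gamma'L})$ for every $\gamma'<\gamma$. We write $H_L(\xi)=H(\xi-L)$.

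Choose functionals $\ell_jv=\int\la e_j,v\ra\,d\xi$ such that $\ell=(\ell_1,\dots,\ell_n)$ is injective on $\ker\Tff$. By density, we may take each $e_j$ to be a finite sum of scalar test functions times fixed vectors. Under Hypothesis \ref{h:6} we take these vectors in the domain of $J^*$. Fix $\xi_0$ so that all $e_j$ are supported in $(-\xi_0,\xi_0)$.

\subsection{Gluing}

\begin{Lemma}\label{l:gl}
Let $\eta_-\in\R$, $\eta>0$ and $B_0\in\cL(X)$, with real or complex scalars. Let $\mathbf b$ be a linear map from a finite-dimensional space to $\X_{\eta_-,\eta}$. Suppose that $\Tpr-B_0:\Y_{\eta,0}\to\X_{\eta,0}$ is invertible, and that
\[
\cT(v,\mathsf z)=\big((\Tff-B_0)v+\mathbf b\mathsf z,\ \ell v\big)
\]
is invertible in the weight $(\eta_-,\eta)$. Then, for large $L$, the operator $\cT_L(v,\mathsf z)=\cT(v,\mathsf z)-(H_Lv,0)$ is invertible in the spaces $\Y^L_{\eta_-,\eta}$, $\X^L_{\eta_-,\eta}$, with inverse bounded uniformly in $L$. The same holds with $\mathbf b$ and $\ell$ omitted.
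\end{Lemma}
\begin{proof}
Take $\alpha_1^2+\alpha_2^2=1$ with $\alpha_1=1$ for $\xi\le L/3$, $\alpha_1=0$ for $\xi\ge2L/3$, and $|\alpha_i'|\le C/L$. On the support of $\alpha_1$ the weight is that of $\X_{\eta_-,\eta}$. On the support of $\alpha_2$ it is a constant multiple of the weight of $\X_{\eta,0}$ shifted by $L$. Let $T_2=\p_\xi-A-H_L-B_0$. The multipliers $\alpha_i'$, $\alpha_1H_L$ and $\alpha_2f_u(q;0)$ tend to $0$ uniformly as $L\to\infty$. The norm of $\mathbf b$ restricted to $\xi\ge L/3$ also tends to $0$.

Given $(G,\mathsf y)$, let $(v_1,\mathsf z)=\cT^{-1}(\alpha_1G,\mathsf y)$ and $v_2=T_2^{-1}(\alpha_2G)$. Then $\cT_L(\alpha_1v_1+\alpha_2v_2,\mathsf z)-(G,\mathsf y)$ has second component $0$ and first component
\[
\alpha_1'v_1+\alpha_2'v_2-\alpha_1H_Lv_1-\alpha_2f_u(q;0)v_2+(1-\alpha_1)\mathbf b\mathsf z .
\]
This has norm $o(1)\|(G,\mathsf y)\|$, so a Neumann series gives a uniformly bounded right inverse. If $\cT_L(v,\mathsf z)=0$, then
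\[
\cT(\alpha_1v,\mathsf z)=\big(\alpha_1'v+\alpha_1H_Lv+(1-\alpha_1)\mathbf b\mathsf z,0\big),\qquad T_2(\alpha_2v)=\alpha_2'v+\alpha_2f_u(q;0)v-\alpha_2\mathbf b\mathsf z .
\]
Hence $\|(v,\mathsf z)\|\le o(1)\|(v,\mathsf z)\|$, and $\cT_L$ is injective.
\end{proof}

\subsection{Matching with the wave train}
In this subsection and the next we fix
\[
\delta_1=\delta_0/4,\qquad\eta=r_\rsu+\delta_1,
\]
and a number $0<\kappa<\min\{\kappa_0,\delta_0/2\}$ for which Lemma \ref{l:wt}(iii) holds. Since $\eta$ is close to $r_\rsu$, the correction to $q$ will be almost as small as $\mu$. This makes all quadratic terms negligible, whatever the value of $r$.

To keep the period in the wake fixed, we stretch the coordinate there. Put
\[
\phi(\xi)=\xi+\Theta_-(\xi)\Big(\frac{k_\rp}{k(\mu)}-1\Big)\xi,\qquad Q=q+\Theta_-\big(P(k_\rp\xi+\theta;\mu)-u_\rp\big).
\]
We seek $u$ in the form $u\circ\phi=Q+w$, with unknown $z=(w,\theta,\mu)\in\Y^L_{-\kappa,\eta}\times\R\times\R^n$. Such a $u$ is a trigger front if $z$ is a zero of
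\[
\cF(z;L)=\big((Q+w)'-\phi'F(\phi-L,Q+w;\mu),\ \ell w\big)\in\X^L_{-\kappa,\eta}\times\R^n .
\]
Let $\cF^0$ be the same map with $h=0$, acting in the spaces without superscript $L$. Put $\cT=D\cF^0(0)$, $\cT_Lz=\cT z-(H_Lw,0)$ and $h_L(\xi)=h(\xi-L,q(\xi);0)$.

\begin{Proposition}\label{p:ex}
For large $L$, the operator $\cT_L$ has a uniformly bounded inverse, and $\cF(\cdot\,;L)$ has a unique zero $z(L)$ in a ball whose radius is independent of $L$. This zero is smooth in $L$, and
\begin{align}
\|\p_L^jz\|&=\cO^*\big(\re^{-\min\{r,\Delta-\delta_1\}L}\big),\qquad j\ge0,\label{e:z}\\
\cT_Lz&=(h_L,0)+\cO^*\big(\re^{-(m+2\delta_1)L}\big).\label{e:lin}
\end{align}
\end{Proposition}
\begin{proof}
\emph{Smoothness.} For $\xi\le-\xi_0-1$, the function $\tilde P=P(k_\rp\xi+\theta;\mu)$ solves $\tilde P'=\phi'F_0(\tilde P;\mu)$. With $\tilde w=q-u_\rp+w$, the first component of $\cF$ there equals
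\[
\tilde w'-\phi'\Big(A(\mu)\tilde w+\int_0^1f_u(\tilde P+t\tilde w;\mu)\,dt\ \tilde w+h(\phi-L,\tilde P+\tilde w;\mu)\Big).
\]
Derivatives of $\tilde P$ in $(\theta,\mu)$ are bounded in $\xi$. Derivatives of the last term are bounded by polynomials in $\xi$ times $\re^{\delta_0(\phi-L)}$. For $\xi\ge-\xi_0-1$ we use that $f$ and $h$ vanish at $u=0$. The weight is at least $1$, so $\sup|w|\le C\|w\|$. It follows that $\cF$ and $\cF^0$ are smooth near $z=0$. If the norms are frozen at $L_0$ and $|L-L_0|\le1$, each derivative of $\cF$ in $(z,L)$ is bounded uniformly in $L_0$.

\emph{The linearization.} Since $\Tff q'=0$, differentiation gives
\begin{equation}\label{e:T}
\cT z=\big(\Tff(w+\theta\Theta_-u_\rp'/k_\rp)+\mathbf b\mu,\ \ell w\big),\qquad\mathbf b=\Tff(\p_\mu Q-q'\p_\mu\phi)-\p_\mu F_0(q;0).
\end{equation}
Here $\p_\mu Q-q'\p_\mu\phi$ lies in $\Y_{\kappa,\eta}$ and is supported in $\xi<0$. Also $\mathbf b$ takes values in $\X_{-\kappa,\eta}$, by the previous step. Thus $\int\la\psi_j,\mathbf b\mu\ra=-(\cM\mu)_j$. By Hypothesis \ref{h:5}, the map $(v,\mu)\mapsto(\Tff v+\mathbf b\mu,\ell v)$ is invertible in the weight $(\kappa,\eta)$.

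If the first component of the image lies in $\X_{-\kappa,\eta}$, then
\[
T_\rp(\Theta_-v)=\Theta_-\Tff v+\Theta_-'v+\Theta_-\big(f_u(q;0)-f_u(u_\rp;0)\big)v\in\X_{-\kappa,-\kappa},
\]
because $2\kappa<\delta_0$. By Lemma \ref{l:wt}(iii), $v=w+\theta\Theta_-u_\rp'/k_\rp$ with unique $w\in\Y_{-\kappa,\eta}$ and $\theta\in\R$, and $\ell v=\ell w$. Hence $\cT$ is invertible. Lemma \ref{l:gl}, with $\mathsf z=(\theta,\mu)$, now gives the claim about $\cT_L$.

\emph{The residual.} For $\gamma\ge\delta_0$ we integrate separately over $\xi<0$, $0<\xi<L$ and $\xi>L$, and obtain from \eqref{e:tail}
\begin{equation}\label{e:res}
\big\|\min\{1,\re^{\gamma(\xi-L)}\}\,q\big\|_{\X^L_{-\kappa,\eta}}=\cO^*\big(\re^{-\min\{\gamma,\Delta-\delta_1\}L}\big).
\end{equation}
With $\gamma=r$ this bounds $\cF(0;L)=(-h_L,0)$. The difference $D_z\cF(0;L)-\cT_L$ has three parts. The first is multiplication by $H_L-h_u(\xi-L,q;0)$, which is $\cO(\re^{-\delta_0L})$ uniformly in $\xi$. The second comes from derivatives of $\phi$ and $Q$, is supported in $\xi<0$, and has norm $\cO(\re^{-\delta_0L})$. The third is $-h_\mu(\xi-L,q;0)\mu$, to which \eqref{e:res} applies with $\gamma=\delta_0$. Altogether
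\[
\|D_z\cF(0;L)-\cT_L\|=\cO^*(\re^{-3\delta_1L}).
\]

\emph{Conclusion.} The map $z\mapsto z-\cT_L^{-1}\cF(z;L)$ is therefore a contraction of a fixed small ball. Its fixed point satisfies \eqref{e:z} for $j=0$. Taylor's formula gives \eqref{e:lin}, since $2(m-\delta_1)>m+2\delta_1$. By implicit differentiation, each $\p_L^jz$ is bounded uniformly in $L$. On unit intervals we have the Landau--Kolmogorov inequality
\begin{equation}\label{e:LK}
\|z\|_{C^j}\le C\|z\|_{C^0}^{1-j/N}\|z\|_{C^N}^{j/N}.
\end{equation}
As $N$ is arbitrary, \eqref{e:z} follows for all $j$.
\end{proof}

\subsection{Leading order expansions}
\begin{proof}[Proof of Theorem \ref{t:1}]
Only the expansion remains to be proved. We pair \eqref{e:lin} with $\psi_j$ over $(-\infty,L)$, where the dual norm of $\psi_j$ is bounded uniformly in $L$. By Green's formula, $\int_{-\infty}^L\la\psi_j,\Tff v\ra=\la\psi_j(L),v(L)\ra$ for $v\in\Y^L_{\kappa,\eta}$. Truncating the Melnikov integrals at $L$ changes them by $\cO^*(\re^{-\Delta L})$. Hence \eqref{e:T} gives
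\begin{equation}\label{e:bif}
(\cM\mu)_j=\Lambda_j(w)-\int_{-\infty}^L\la\psi_j,h_L\ra\,d\xi+\cO^*(\re^{-(m+2\delta_1)L}),
\end{equation}
where
\[
\Lambda_j(w)=\la\psi_j(L),w(L)\ra-\int_{-\infty}^L\la\psi_j,H_Lw\ra\,d\xi .
\]
Up to polynomial factors, $\re^{-\eta\xi}|\psi_j|$ decays like $\re^{-\delta_1\xi}$. Since $|H_L|\le C\re^{r(\xi-L)}$ and $r>\delta_1$,
\begin{equation}\label{e:Lam}
|\Lambda_j(v)|\le\cO^*(\re^{-\delta_1L})\,\|v\|_{\Y^L_{-\kappa,\eta}} .
\end{equation}

\emph{The case $r<\Delta$.} By \eqref{e:z} and \eqref{e:Lam}, $\Lambda_j(w)=\cO^*(\re^{-(r+\delta_1)L})$. For $\xi\le L$ we have $h_L=\re^{r(\xi-L)}h_0(q)+\cO(\re^{(r+\delta_0)(\xi-L)}|q|)$. The function $\re^{(r+\delta_0)\xi}|\psi_j||q|$ is integrable on $\R$ because $r+\delta_0<\Delta$. So the error term, and the extension of the integral to $\R$, both contribute $\cO(\re^{-(r+\delta_0)L})$. This proves the third line of the expansion.

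\emph{The case $r\ge\Delta$.} We first identify the reflected wave. Put $W=W_{\re^{AL}a}$ and $w_0=\Theta_+(\xi)W(\xi-L)$. For every $\eta'\in(r_\rsu,r_\rss)$ we have $\|W\|_{\Y_{\eta',0}}=\cO^*(\re^{-r_\rss L})$. In particular
\begin{equation}\label{e:W}
|W(\xi-L)|\le\re^{-r_\rsu\xi}\,\cO^*(\re^{-\Delta L}),\qquad0\le\xi\le L .
\end{equation}
We have $\ell w_0=0$ and
\[
h_L-(\Tff-H_L)w_0=\big(h_L-\Theta_+H_L\re^{A\xi}a\big)-\Theta_+'W(\cdot-L)+f_u(q;0)w_0 .
\]
The bracket has norm $\cO(\re^{-rL})$ on $\xi\le\xi_0+1$. Elsewhere it is bounded pointwise by $C\min\{1,\re^{r(\xi-L)}\}\re^{-(r_\rss+\delta_0)\xi}$. Its norm is thus $\cO^*(\re^{-\Delta L})$. The other two terms obey the same bound, by the estimates on $W$ and because $|f_u(q;0)|\le C\re^{-\delta_0\xi}$. From \eqref{e:lin} and the uniform invertibility of $\cT_L$ we get $\|w-w_0\|=\cO^*(\re^{-\Delta L})$. By \eqref{e:Lam},
\[
\Lambda_j(w)=\Lambda_j(w_0)+\cO^*(\re^{-(\Delta+\delta_1)L}).
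\]
In $\Lambda_j(w_0)$ we replace $\psi_j$ by $\re^{-A^*\xi}b_j$. By \eqref{e:tail} and \eqref{e:W} the error is $\cO^*(\re^{-(\Delta+\delta_0)L})$. We then replace $\Theta_+$ by $1$, with error $\cO^*(\re^{-(\Delta+r)L})$. With $y=\xi-L$ this gives
\begin{equation}\label{e:I1}
\Lambda_j(w)=\Big\la b_j,\re^{-AL}\Big(\Pi^\rsu W(0)-\int_{-\infty}^0\re^{-Ay}\Pi^\rsu HW\,dy\Big)\Big\ra+\cO^*(\re^{-(\Delta+\delta_1)L}).
\end{equation}

Next let $\tilde h=h(\cdot,\cdot\,;0)$ if $r>\Delta$, and $\tilde h=h(\cdot,\cdot\,;0)-\re^{ry}h_0$ if $r=\Delta$. In both cases $\tilde h=\cO(\re^{(\Delta+\delta_0)y})$ in $C^2$ for $y\le0$. Therefore
\begin{equation}\label{e:I2}
\int_{-\infty}^L\la\psi_j,\tilde h(\xi-L,q)\ra\,d\xi=\int_{-\infty}^L\la\re^{-A^*\xi}b_j,\tilde h_u(\xi-L,0)\re^{A\xi}a\ra\,d\xi+\cO^*(\re^{-(\Delta+\delta_0)L}).
\end{equation}
Indeed, both integrals over $\xi<0$ are $\cO(\re^{-(\Delta+\delta_0)L})$. On $[0,L]$, by \eqref{e:tail}, the integrands differ by at most a polynomial times $\re^{(\Delta+\delta_0)(\xi-L)}\re^{-(\Delta+\delta_0)\xi}$. Inserting \eqref{e:I1} and \eqref{e:I2} in \eqref{e:bif} and comparing with \eqref{e:S} gives the first two lines of the expansion.

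In all cases the remainder is $\cO^*(\re^{-(m+\delta_1)L})$. For $r\ne\Delta$ its derivatives are bounded, by \eqref{e:z} and the form of the leading term. By \eqref{e:LK} they are $\cO^*(\re^{-(m+\delta_1)L})$ as well. We take $\delta=\delta_1/2$.
\end{proof}

\subsection{The critical eigenvalue}
\begin{proof}[Proof of Theorem \ref{t:2}]
Now $\kappa$ is the weight fixed before the theorem. For each $L$ and $\eta$, the spaces $\X^L_{\kappa,\eta}$ and $\Y^L_{\kappa,\eta}$ are $\X_{\kappa,0}$ and $\Y_{\kappa,0}$ with equivalent norms. The map $\mathcal Iv=\re^{\kappa(\phi-\xi)}\,v\circ\phi$ is an automorphism of these spaces, bounded uniformly together with its inverse. It satisfies $\ell\mathcal I=\ell$ and
\[
\mathcal IT_L\mathcal I^{-1}=\frac1{\phi'}\big(\p_\xi-\kappa(\phi'-1)\big)-F_u(\phi-L,Q+w;\mu_*)=\Tff-H_L+o(1)
\]
in operator norm. Part (ii) follows from Lemma \ref{l:gl} with $B_0=\lambda B$: the uniform bound extends to a neighborhood of each $\lambda$, and finitely many such neighborhoods cover $\mathcal K$.

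For (i) we take $\eta=r_\rsu+\delta_1$ and consider
\[
\mathcal B_L(\lambda)(v,\mathsf z)=\big((T_L-\lambda B)v+\mathsf z_1Bu_L'+\mathsf z_2JBu_L,\ \ell v\big),\qquad\mathsf z\in\C^2 .
\]
By \eqref{e:str}, $\p_\mu F_0(q;0)=(-Bq',JBq)$. So the corresponding operator for the free front at $\lambda=0$ is invertible, by Hypothesis \ref{h:5}. Also $\|\mathcal Iu_L-q\|_{\Y^L_{\kappa,\eta}}\to0$, by \eqref{e:z} and dominated convergence. Lemma \ref{l:gl} therefore shows that $\mathcal B_L(\lambda)^{-1}$ exists, is analytic, and is uniformly bounded for large $L$ and $|\lambda|<2\lambda_0$, for some $\lambda_0>0$.

Let $E(\lambda)\mathsf y$ be the $\mathsf z$-component of $\mathcal B_L(\lambda)^{-1}(0,\mathsf y)$. By the Schur complement formula, the spectrum in this disc is the zero set of $\det E$, and algebraic multiplicities are orders of zeros. We compute $E$ using two exact identities.

\emph{The symmetry mode.} The quotient $v_\theta=(\re^{\theta J}u_L-u_L)/\theta$ solves a linear equation whose coefficients converge uniformly to those of $T_L$ as $\theta\to0$, because the range of $u_L$ is precompact in $X$. By the choice of the $e_j$, the vector $\ell v_\theta$ converges. Since $\mathcal B_L(0)$ is invertible, $v_\theta$ converges in $\Y_{\kappa,0}$. The limit $\varphi_2=Ju_L$ satisfies $T_L\varphi_2=0$ and $B\varphi_2=JBu_L$. Therefore
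\[
E(\lambda)\,\ell\varphi_2=(0,\lambda).
\]

\emph{The tangent to the branch.} In the variable $y=\xi-L$, equation \eqref{e:sys} depends on $L$ only through $\mu_*$. Differentiating it in $L$ and using \eqref{e:str}, we find that $\varphi_1=u_L'+\p_Lu_L$ satisfies
\[
T_L\varphi_1=-c_*'Bu_L'+\omega_*'JBu_L .
\]
We have $(\p_Lu_L)\circ\phi=\p_L(Q+w)-(\p_L\phi)\,u_L'\circ\phi$, and the weight absorbs the linear growth of $\p_L\phi$. Thus $\|\p_Lu_L\|_{\X^L_{\kappa,\eta}}=\cO(\re^{-\delta L})$ by \eqref{e:z}, and $\varphi_1\in\Y_{\kappa,0}$ by Lemma \ref{l:wt}(i). Now
\[
\mathcal B_L(\lambda)\big(\varphi_1,(c_*'+\lambda,-\omega_*')\big)=(-\lambda B\p_Lu_L,\ \ell\varphi_1).
\]
Hence the first component of $E(\lambda)\ell\varphi_1$ is $c_*'+\lambda(1+\epsilon_L(\lambda))$. Here $\epsilon_L$ is the $\mathsf z_1$-component of $\mathcal B_L(\lambda)^{-1}(B\p_Lu_L,0)$. It is analytic, real for real $\lambda$, and $\cO(\re^{-\delta L})$.

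As $L\to\infty$, the vectors $\ell\varphi_1,\ell\varphi_2$ converge to the basis $\ell q',\ell Jq$. So $\det E(\lambda)$ is a nonzero constant times
\[
\lambda\,\big(c_*'+\lambda(1+\epsilon_L(\lambda))\big).
\]
By Rouch\'e's theorem the second factor has exactly one zero $\lambda_*$ in $|\lambda|\le\lambda_0$. This zero is real by uniqueness, and $\lambda_*=-c_*'/(1+\epsilon_L(\lambda_*))$.
\end{proof}

\section{Discussion}\label{s:dis}

\subsection{Application of results}
We prove Theorem \ref{t:3}, leaving part (iv) to Section \ref{ss:nl}. We use the following standard facts on ordinary differential operators with asymptotically constant coefficients \cite{Pal,Hen}. Such an operator is Fredholm in the weight $(\eta_-,\eta_+)$ if and only if no spatial exponent at $\pm\infty$ has real part $-\eta_\pm$. The index is then the difference of the numbers of exponents to the right of these two lines. Kernel and cokernel do not change while the weights cross no exponent. A second-order operator and its first-order form have the same Fredholm properties and Jordan chains.

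\paragraph{The free front}
We use the ansatz $q'=(\nu+\mathfrak e|q|^2)q$ of van Saarloos and Hohenberg \cite{vSH}. It solves \eqref{e:tw} with $\chi=1$ if
\[
d\mathfrak e(\mathfrak e+2\Re\mathfrak e)=1+\ri\beta,\qquad2d\mathfrak e(\nu+\Re\nu)+c\mathfrak e+\rho+\ri\gamma=0,\qquad d\nu^2+c\nu+1-\ri\omega=0 .
\]
For real coefficients, $(\mathfrak e,\nu,c,\omega)=(1/\sqrt3,-s,s+1/s,0)$ is a solution. It is nondegenerate. Indeed, the linearized first equation determines $\mathfrak e$, and the imaginary parts of the other two determine $\Im\nu$ and $\omega$. Their real parts have determinant $-(2s+c)/\sqrt3$ with respect to $(\Re\nu,c)$. So the solution continues analytically in $(\alpha,\beta,\gamma)$, and it defines $c_\rp$ and $\omega_\rp$. With $R_\rp=-\Re\nu/\Re\mathfrak e$ we get
\[
|q|^2=\frac{R_\rp}{1+\re^{-2\xi\Re\nu}},\qquad k_\rp=\Im(\nu+\mathfrak eR_\rp),\qquad\nu_\rss=\nu,\qquad\nu_\rsu=-\nu-c/d .
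\]
For $\alpha=\beta=0$ one finds $\sigma=2k_\rp=-\sqrt3\gamma$. Thus $k_\rp\sigma$ is a nontrivial analytic function, and we exclude its zero set. Hypotheses \ref{h:1}, \ref{h:2} and \ref{h:4} now hold.

\paragraph{The wave trains}
The function $\sqrt R\,\re^{\ri k\xi}$ solves \eqref{e:tw} with $\chi=1$ if $-dk^2+\ri ck+1-\ri\omega+g(R)=0$. For real coefficients $k_\rp=0$, $R_\rp=\sqrt3s$, and
\[
m_0:=-2R_\rp g'(R_\rp)=2\sqrt3s\sqrt{\rho^2+4}>0 .
\]
The implicit function theorem gives $(R,k)$ as smooth functions of all parameters. In a rotating frame the linearization has constant coefficients. For real coefficients its exponents are $0$, $-c$, and the roots $\nu_-<0<\nu_+$ of $\nu^2+c\nu=m_0$. The exponent $0$ persists by gauge symmetry, so Hypothesis \ref{h:3} holds. Using these real-coefficient values, fix $0<\kappa_0<\frac12\min\{r,c,\nu_+\}$.

\paragraph{Spectrum of the free front}
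Let $\Lff$ be the linearization at $q$ of the left side of \eqref{e:tw} with $\chi=1$. Consider it in the weight $(\kappa_0,\eta_0)$, where $\eta_0=\Re(c/2d)=(r_\rss+r_\rsu)/2$.

For real coefficients it splits into two scalar operators, acting on real and imaginary parts. Their essential spectra lie in $\Re\lambda\le\max\{\kappa_0^2-c\kappa_0,\,1-c^2/4\}<0$. The space embeds in $L^2(\re^{c\xi}d\xi)$, where both operators are self-adjoint. Their null functions $q'$ and $q$ have no zeros, so both operators are nonpositive there and have $0$ as a simple eigenvalue. Hence the spectrum of $\Lff$ in $\Re\lambda\ge0$ is an isolated eigenvalue $0$ of algebraic multiplicity two.

After conjugation by $q/|q|$ and by a smooth version of the weight, $\Lff\in\cL(H^2,L^2)$ depends continuously on $(\alpha,\beta,\gamma)$ and is uniformly sectorial. So for small parameters the total multiplicity in $\Re\lambda\ge0$ is at most two. It is exhausted by the null functions $q'$ and $\ri q$. In particular, no nonzero combination of these functions lies in the range of $\Lff$. By \eqref{e:str}, this means that $\cM$ is invertible. Hypotheses \ref{h:5}(ii), (iii) and \ref{h:6} follow.

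\paragraph{Spectrum of the trigger}
Let $\Re\lambda\ge0$. The complexified problem splits into $dv''+cv'+(\chi-\ri\omega-\lambda)v=0$ and a conjugate equation, which is treated in the same way. Substituting $v=\re^{-cy/2d}\tilde v$ gives
\begin{equation}\label{e:sch}
d\tilde v''+\big(\chi-c^2/4d-\ri\omega-\lambda\big)\tilde v=0 .
\end{equation}
For small parameters $\Re(c^2/4d)>1$, so the bracket has negative real part. Hence no exponent of $v$ at $\pm\infty$ has real part $-\eta_0$. At $+\infty$, where $\chi=-1$, none has real part $0$. Letting $\lambda\to+\infty$, we see that each of these lines separates the two exponents. Thus $\Tpr-\lambda B$ has index $0$ in the weight $(\eta_0,0)$, and a null function has $\tilde v\in H^2$. Testing \eqref{e:sch} with $\tilde v$ and taking real parts gives $\tilde v=0$. So $\Tpr-\lambda B$ is invertible, and Hypothesis \ref{h:5}(i) holds.

\paragraph{The branch for $r<s-1/s$}
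For small parameters $r<\Delta$, and $\chi-1\sim-2\re^{ry}$ as $y\to-\infty$. By Theorem \ref{t:1}, the leading term of $\mu_*$ is $\re^{-rL}(c_1,\omega_1)$, where
\[
c_1q'-\ri\omega_1q-2\re^{r\xi}q\in\operatorname{Rg}\Lff .
\]
Here we use a fixed weight $\eta\in(1/s,s-r)$. This condition determines $c_1$ as a continuous function of $(\alpha,\beta,\gamma)$. For real coefficients,
\[
c_1=2\int\re^{(c+r)\xi}qq'\,d\xi\Big/\int\re^{c\xi}(q')^2\,d\xi<0 .
\]
The expansion may be differentiated, so (i) follows.

\paragraph{The branch for $r>s-1/s$}
For small parameters $r>\Delta$. We have $E^\rss=\C(1,\nu_\rss)$ and $E^\rsu=\C(1,\nu_\rsu)$, and $S$ is multiplication by a complex number. For $\lambda=0$, equation \eqref{e:sch} is the classical smooth step problem \cite{Eck}. Put
\[
p_\pm^2=\frac{c^2/4d+\ri\omega\pm1}{d},\quad\Re p_\pm>0,\qquad\mathfrak a=\frac{p_++p_-}r,\qquad\mathfrak b=\frac{p_+-p_-}r .
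\]
The solution that decays at $+\infty$ is $\tilde v=\re^{-p_+y}\,{}_2F_1(\mathfrak a,\mathfrak b;1+\mathfrak a+\mathfrak b;-\re^{-ry})$. Since $\Re(\mathfrak a-\mathfrak b)=\Delta/r\in(0,1)$, the connection formula \cite[15.8.2]{DLMF} applies. As $y\to-\infty$ it gives
\[
\frac{\tilde v}{\Gamma(1+\mathfrak a+\mathfrak b)}=\frac{\Gamma(\mathfrak a-\mathfrak b)}{\Gamma(\mathfrak a)\Gamma(1+\mathfrak a)}\re^{-p_-y}\big(1+\cO(\re^{ry})\big)+\frac{\Gamma(\mathfrak b-\mathfrak a)}{\Gamma(\mathfrak b)\Gamma(1+\mathfrak b)}\re^{p_-y}\big(1+\cO(\re^{ry})\big).
\]
Since $\Delta\nu=-2p_-$, we obtain
\[
S=\frac{\Gamma(\Delta\nu/r)\,\Gamma(\mathfrak a)\,\Gamma(1+\mathfrak a)}{\Gamma(-\Delta\nu/r)\,\Gamma(\mathfrak b)\,\Gamma(1+\mathfrak b)} .
\]
This is nonzero, because $\Re\mathfrak b>0$ for small parameters. The formula for $|q|$ shows that $a\ne0$. The vectors $b_1,b_2$ are independent, since every nonzero adjoint solution grows with rate $r_\rsu$ or $r_\rss$. So Theorem \ref{t:1} gives the expansion in (ii), with $K$ invertible.

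In particular $c_*-c_\rp=\Re(K_c\re^{\Delta\nu L})+\cO(\re^{-(\Delta+\delta)L})$ with $K_c\ne0$, and this may be differentiated twice. The large critical points of $c_*$ are therefore nondegenerate and have the form $L_j=L_0+j\pi/|\sigma|+o(1)$. The values $c_*(L_j)-c_\rp$ alternate in sign, and their moduli are comparable to $\re^{-\Delta L_j}$. The function $c_*$ increases on every second interval $(L_j,L_{j+1})$. Counting those intervals whose image contains $c$ gives the formula in (ii). Finally, $|U_L|-|q(\cdot+L)|\to0$ uniformly, and $|q|$ is strictly monotone. So fronts from different increasing intervals have different moduli and are not gauge equivalent.

\paragraph{Spectrum of the trigger fronts}
Let $\cL$ be the linearization at $U_L$ in the weight $(\kappa_0,0)$. Its coefficients are bounded uniformly in $L$. Hence it is sectorial, and its spectrum in $\Re\lambda\ge0$ lies in a fixed compact set. By Theorem \ref{t:2}, this part of the spectrum is contained in $\{0,\lambda_*\}$.

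If $c_*'<0$, then $\lambda_*>0$. For small $\lambda>0$, the exponent in the wake that continues $0$ is approximately $\lambda/c$, and so is positive. The eigenfunction therefore decays at $-\infty$, which proves (iii). If $c_*'>0$, then $0$ is a simple eigenvalue with eigenfunction $\ri U_L$. The rest of the spectrum lies in $\Re\lambda<-2\lambda_1$ for some $\lambda_1>0$.

\subsection{Nonlinear stability of pushed trigger fronts}\label{ss:nl}
We now prove Theorem \ref{t:3}(iv). Fix a large $L$ with $c_*'(L)>0$, write $U=U_L$ and $c=c_*$, and let $R,k$ belong to the wave train in the wake. The letters $a,b,p,w,z,\theta$ take new meanings here. We write $\|\cdot\|$ for the $L^2$ norm, and $\|v\|_j$ for the $H^j$ norm of $v/(1+\re^{-\kappa_0y})$. If $\Pi$ is the spectral projection onto $\ri U$, sectoriality gives \cite{Hen}
\begin{equation}\label{e:sg}
\|\re^{t\cL}(1-\Pi)v\|_2\le C\re^{-2\lambda_1t}\min\{\|v\|_2,\ t^{-1/2}\|v\|_1\}.
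\end{equation}
The triple $(|U|^2,U'/U,\chi)$ solves an autonomous ODE and tends to $(R,\ri k,1)$ as $y\to-\infty$. This equilibrium is hyperbolic, with unstable eigenvalues $r$ and approximately $\nu_+$. Hence, together with their derivatives,
\begin{equation}\label{e:rate}
|U|^2-R=\cO(\re^{\kappa_0y}),\qquad U'/U-\ri k=\cO(\re^{\kappa_0y}).
\end{equation}

\paragraph{Coordinates}
Choose $y_0$ so that $|U|$ is bounded below on $y\le y_0+1$. Let $\vartheta$ be a cutoff equal to $1$ for $y\le y_0$ and to $0$ for $y\ge y_0+1$. Substitute
\[
\tilde u=U+v+\vartheta U\big(\re^{v/U}-1-v/U\big).
\]
The substitution is holomorphic in $v$, so its derivative commutes with $d$. As long as $v$ is small on $[y_0,y_0+1]$, we therefore obtain a semilinear equation $v_t=\cL v+N(v)$. Here $N$ is a smooth function of $(y,v,v_y)$ that vanishes to second order at $v=v_y=0$. For $y\le y_0$ and $z=v/U$ the equation reads
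\begin{equation}\label{e:zz}
z_t=d(z_{yy}+z_y^2)+(c+2dU'/U)z_y+g(|U|^2\re^{2\Re z})-g(|U|^2).
\end{equation}
Its nonlinear terms involve only $\Re z$ and $z_y$.

For small $\theta$, the solutions $\re^{\ri\theta}U$ correspond to equilibria $v_\theta$, which equal $\ri\theta U$ for $y\le y_0$. Write $v=v_{\theta(t)}+w$ with $\Pi w=0$, and put
\[
\zeta=\vartheta(\cdot+1)\,w/U,\qquad a=\Re\zeta,\qquad p=\zeta_y=a_y+\ri\varphi .
\]
There is a local solution $v$ that is continuous in $H^2$ and lies in $L^2_tH^3\cap H^1_tH^1$. This regularity justifies the energy identities below. Let $\varepsilon\ll\varepsilon_0\ll1$, and consider the maximal time interval on which
\begin{equation}\label{e:boot}
|\theta|+\|w\|_2+\|a\|+\|p\|_{H^1}\le\varepsilon_0 .
\end{equation}
On it $\|N(v)\|_{H^1}\le C\|v\|_{H^2}$, so the solution cannot blow up. It remains to improve \eqref{e:boot}.

\paragraph{The weighted estimate}
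We have $w_t+\theta'\p_\theta v_\theta=\cL w+N(v_\theta+w)-N(v_\theta)$, and
\[
\|N(v_\theta+w)-N(v_\theta)\|_1\le C\varepsilon_0\|w\|_2 .
\]
For $y\ge y_0-1$ this holds because the weight is bounded below. For $y\le y_0-1$ it follows from \eqref{e:zz} and $|a|+|p|\le C\varepsilon_0$. Applying $\Pi$ gives $|\theta'|\le C\varepsilon_0\|w\|_2$. For small $\varepsilon_0$, Duhamel's formula and \eqref{e:sg} then yield
\begin{equation}\label{e:dec}
\|w(t)\|_2+|\theta'(t)|\le C\varepsilon\re^{-\lambda_1t},\qquad|\theta(t)|\le C\varepsilon .
\end{equation}

\paragraph{The estimate in the wake}
Put $G(a)=g(R\re^{2a})-g(R)=G_1(a)+\ri G_2(a)$. By \eqref{e:zz},
\[
\zeta_t=d(\zeta_{yy}+\zeta_y^2)+(c+2\ri kd)\zeta_y+G(a)+\cS,\qquad y\in\R .
\]
The source $\cS$ consists of $-\ri\theta'\vartheta(\cdot+1)$, of compactly supported cutoff terms, and of terms that carry one of the factors \eqref{e:rate}. It contains at most one derivative of $w$. Hence
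\[
\varsigma(t):=\|\Re\cS\|+\|\cS_y\|\le C(\|w\|_2+|\theta'|)\le C\varepsilon\re^{-\lambda_1t}.
\]
Let $\iota=\varepsilon_0+|\alpha|+|\beta|+|\gamma|+|k|+|R-\sqrt3s|$. The constants in the terms $\cO(\iota)$ below depend only on $\rho$. We have $G_1'=-m_0+\cO(\iota)$ and $G_2'=\cO(\iota)$. Define the small function $a_*(\varphi)$ by $G_1(a_*)=\varphi^2+2k\varphi$. It describes the amplitude of the plane wave with wavenumber $k+\varphi$, and $a_*'=\cO(\iota)$. Set
\[
b=a-a_*(\varphi),\qquad\cD=\|p_y\|^2+\|a_y\|^2+\|b\|^2 .
\]
Integration by parts gives
\begin{gather*}
\int\bar pp_y=2\ri\int a_y\varphi_y,\qquad\int|p|^2p_y=\int(\ri a_y-2\varphi)a_y\varphi_y,\\
\Re\int\bar p\,G(a)_y=\int G_1'(a)a_y^2-\int\big(G_2(a)-G_2(a_*(\varphi))\big)\varphi_y .
\end{gather*}
We test the equation for $p$ with $p$ and obtain
\begin{equation}\label{e:E1}
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|p\|^2\le-\|p_y\|^2-m_0\|a_y\|^2+\cO(\iota)\cD+\|p\|\varsigma .
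\end{equation}
Next,
\begin{align*}
a_t-ca_y&=a_{yy}+G_1(a)-G_1(a_*(\varphi))+\cO(\iota)(|a_y|+|p_y|)+\Re\cS,\\
\varphi_t-c\varphi_y&=\big(\Im(d\,p_y)\big)_y+\cO(|a_y|+|p_y|)+\Im\cS_y .
\end{align*}
Subtract $a_*'(\varphi)$ times the second equation from the first, and test with $b$. Since $b_y=a_y+\cO(\iota)|p_y|$ and $|b|=\cO(\iota)$, one integration by parts gives $\int ba_{yy}=-\|a_y\|^2+\cO(\iota)\cD$ and $\int ba_*'(\varphi)(\Im(d\,p_y))_y=\cO(\iota)\cD$. Thus
\begin{equation}\label{e:E2}
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|b\|^2\le-m_0\|b\|^2+\cO(\iota)\cD+C\|b\|\varsigma .
\end{equation}
Finally, testing the equation for $p$ with $-p_{yy}$ and using Young's inequality gives
\begin{equation}\label{e:E3}
\tfrac{\mathrm d}{\mathrm dt}\|p_y\|^2\le C(\cD+\varsigma^2).
\end{equation}

We make $\iota$ small by taking first $(\alpha,\beta,\gamma)$ small, then $L$ large, and then $\varepsilon_0$ small. For a small constant $\delta_2>0$, the energy $\mathcal E=\|p\|^2+\|b\|^2+\delta_2\|p_y\|^2$ is comparable to $\|a\|^2+\|p\|_{H^1}^2$. By \eqref{e:E1}--\eqref{e:E3},
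\[
\mathcal E'+\delta_2\cD\le C(\varsigma\sqrt{\mathcal E}+\varsigma^2),\qquad\text{so}\qquad\sup_t\mathcal E+\int\cD\,dt\le C\varepsilon^2 .
\]
Together with \eqref{e:dec}, this bounds the left side of \eqref{e:boot} by $C\varepsilon$. The solution is therefore global.

By \eqref{e:dec}, $\theta$ converges exponentially to a limit $\theta_\infty$. Since $a$ is bounded, $|\tilde u-\re^{\ri\theta}U|\le C|w|$, which gives the weighted estimate in (iv). The function $\|p_y\|^2$ is integrable in time, and by \eqref{e:E3} its derivative is bounded above by an integrable function. Hence it tends to $0$. By interpolation, $a$ and $p$ tend to $0$ uniformly. For $y\le y_0-1$ we have $|\tilde u|=|U|\re^a$ and $\tilde u_y/\tilde u-U'/U=p$, while \eqref{e:dec} controls the region $y\ge y_0-1$. This completes the proof of Theorem \ref{t:3}.\qed

\subsection{Other spectral splittings and open questions}
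Theorem \ref{t:1} also covers the eigenvalue configurations discussed informally in \cite[\S5.2]{GS16}, for fronts with a periodic wake. Let $r>\Delta$. Two simple real eigenvalues give a multiple of $\re^{-\Delta L}$. One real eigenvalue and one complex pair give a damped oscillation, and Jordan blocks contribute powers of $L$. The inclination condition of \cite{GS16} plays no role in existence, but without some such condition $S$ may vanish. In that case Theorem \ref{t:1} only bounds $\mu_*$, while Theorem \ref{t:2} holds unchanged.

We have proved nonlinear stability only for \eqref{e:cgl} with nearly real coefficients, and our basin of attraction depends on $L$. For the systems of Section \ref{ss:par} our stability result is spectral, and a nonlinear version would presumably require phase modulation estimates like those of \cite{ACdR}. We have not addressed the existence of a pushed free front in the Cahn--Hilliard example of \cite{GS16}.

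\end{document}
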